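\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Sd}{Sd}
\newcommand{\Cat}{\mathit{Cat}}
\newcommand{\SSet}{\mathit{SSet}}
\newcommand{\cof}{\mathsf{cof}}
\newcommand{\fib}{\mathsf{fib}}
\newcommand{\tW}{\mathsf W}
\newcommand{\C}{\mathcal C}
\newcommand{\ra}{\rightarrow}
\newcommand{\inc}{\hookrightarrow}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Fibrations of simplicial sets and subdivided intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beke showed that the iterates of Kan's functor Ex give rise to infinitely many model structures on simplicial sets, all with the usual weak equivalences. We give a short proof. The structures are told apart by subdivided intervals: the $n$-fold subdivision of the 1-simplex becomes a Kan complex after exactly $n$ applications of Ex, and a single formula supplies all the fillers. Since these examples are nerves of finite posets, they also confirm a conjecture of Beke on nerves of categories, apart from its refinement to monoids.
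\end{abstract}
\maketitle

\section{Introduction}
The weak equivalences of a Quillen model category determine its homotopy category, but they need not determine its fibrations. Beke~\cite{beke} found that even for simplicial sets there are infinitely many choices. Write $\Sd$ for barycentric subdivision and $\Ex$ for its right adjoint, and let $\fib_n$ consist of the maps that $\Ex^n$ takes to Kan fibrations. This note contains a new proof of his

\medskip
\textbf{Theorem:} For every $n\geq 0$, $\SSet$ has a model structure with the usual weak equivalences and with fibrations $\fib_n$. Its class of cofibrations being denoted by $\cof_n$, one has strict inclusions of subcategories
\[
 \fib_0\subsetneq\fib_1\subsetneq\fib_2\subsetneq\cdots
 \qquad\text{and}\qquad
 \cof_0\supsetneq\cof_1\supsetneq\cof_2\supsetneq\cdots,
\]
starting from the Kan fibrations and the monomorphisms, respectively.
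\medskip

The model structures come from a routine transfer. The substance of the theorem is strictness, for which one wants a simplicial set $X$ such that $\Ex^{n+1}(X)$ is a Kan complex and $\Ex^n(X)$ is not. In \cite{beke}, which has the only earlier proof known to us, $X$ is made from a subdivided 2-horn by attaching infinitely many cells. One must then show that no cell shortens the distance between the ends of the horn. This requires a comparison of the edge metrics of a subdivided simplex and of its boundary, which rests in turn on an inductive partition of the $6^n$ triangles of $\Sd^n\Delta_2$ into $2^n$ `rays'.

Our observation is that no cells need to be attached: the zig-zag $X=\Sd^n\Lambda^2_2=\Sd^{n+1}\Delta_1$ already works. It is visibly too long for $\Ex^n(X)$ to be Kan. On the other hand, a map to $X$ from the boundary of $\Sd^{n+1}\Delta_k$ is an integer-valued function. We extend it radially to every vertex but the barycenter, and truncate the result so that it reaches $0$ at the barycenter. The metric comparison, the partition and the infinite construction are all dispensed with.

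Several ingredients are borrowed. The transfer argument, and the horn used to test $\Ex^n(X)$, follow \cite{beke}. For the double subdivision, our radial retraction is the projection of a collar of $\Sd^2\partial\Delta_k$ in $\Sd^2\Delta_k$. This collar underlies Thomason's work \cite{thom}, and is described explicitly, and used to prove fibrancy of categories, by Meier and Ozornova \cite[\S4]{mo}. Truncating by maxima and minima is a standard device in the extension of Lipschitz functions, going back at least to McShane~\cite{mcshane}. In digital topology a zig-zag is known as an interval of the Khalimsky line; see Melin~\cite{melin} for extension problems with that target. We claim no novelty for the elementary Lemma~\ref{minmax}, which belongs to that subject.

\section{Subdivided intervals}
We begin with the model structures, to keep the account complete. Let $\tW$ be the class of weak homotopy equivalences, $I$ the set of boundary inclusions $\partial\Delta_k\inc\Delta_k$ ($k\geq 0$), and $J$ the set of horn inclusions $\Lambda^i_k\inc\Delta_k$ ($k\geq 1$). Besides the usual model structure on $\SSet$, which is generated by $I$ and $J$, we use two classical results.

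$\bullet$ $\Sd$ preserves monomorphisms, and there are natural weak equivalences $\Sd X\ra X$ and $X\ra\Ex X$. (See Kan~\cite{kan} or \cite[III.4]{gj}.)

$\bullet$ Let $L:\SSet\ra\SSet$ have a right adjoint $R$ that takes all relative $L(J)$-cell complexes into $\tW$. Then $L(I)$ and $L(J)$ are the generating cofibrations and generating trivial cofibrations of a model structure on $\SSet$ with weak equivalences $R^{-1}(\tW)$. (This is Kan's transfer theorem \cite[Thm.~11.3.2]{hirsch}; its smallness hypothesis is automatic in $\SSet$.)

\begin{prop}\label{model}
Let $\cof_n$ be the class of retracts of relative $\Sd^n(I)$-cell complexes. Then $\SSet$ is a model category with cofibrations $\cof_n$, weak equivalences $\tW$ and fibrations $\fib_n$. For $n=0$ this is the usual model structure.
\end{prop}

\begin{proof}
By the first result and the 2-of-3 property, $\Sd$ and $\Ex$ preserve and reflect weak equivalences, and $\Sd$ preserves the usual trivial cofibrations. Hence relative $\Sd^n(J)$-cell complexes are trivial cofibrations in the usual sense, and $\Ex^n$ takes them into $\tW$. Apply the second result to $L=\Sd^n$ and $R=\Ex^n$. The weak equivalences obtained are $(\Ex^n)^{-1}(\tW)=\tW$. The fibrations are the maps with the right lifting property for $\Sd^n(J)$, and by adjunction these form $\fib_n$.
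\end{proof}

\begin{thm}\label{main}
For every $n\geq 0$, $\fib_n\subsetneq\fib_{n+1}$ and $\cof_n\supsetneq\cof_{n+1}$.
\end{thm}

\emph{Reduction to an example.} As $\Sd$ preserves trivial cofibrations, $\Ex$ preserves Kan fibrations, so $\fib_n\subseteq\fib_{n+1}$. With $\tW$ fixed, the fibrations and the cofibrations determine each other by lifting properties, in an inclusion-reversing way. Thus $\cof_n\supseteq\cof_{n+1}$, and both inclusions are strict as soon as one of them is. A map $X\ra\Delta_0$ in $\fib_{n+1}$ but not in $\fib_n$ is provided by

\begin{prop}\label{example}
Let $n\geq 0$ and $X=\Sd^{n+1}\Delta_1$. Then $\Ex^n(X)$ is not a Kan complex, while $\Ex^{n+1}(X)$ is a contractible Kan complex.
\end{prop}

The proof takes place among finite posets, which we identify with their nerves. Simplicial maps between them are then the order-preserving maps, and we denote all partial orders by $\preceq$. Recall that $\Sd P$ is the poset of non-empty chains of $P$ under inclusion, and that $\Sd f$ sends a chain to its image under $f$.

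Let $V=\Sd\Delta_1\cong\Lambda^2_2$ be the poset $-1\ra 0\leftarrow 1$. Subdivision doubles the number of edges of a path, so the poset $X=\Sd^nV$ is a zig-zag of $2^{n+1}$ edges. Label its vertices consecutively by the integers $-2^n,\dots,2^n$, so that the vertices $-1,0,1$ of $V$ become $-2^n,0,2^n$. For $n=1$, for instance, $X$ is
\[
 -2\longrightarrow -1\longleftarrow 0\longrightarrow 1\longleftarrow 2 .
\]
Comparable elements of $X$ differ by at most $1$, and $x\mapsto -x$ is an automorphism of $X$, induced by that of $V$. The symbols $\leq$, $\max$ and $\min$ will always refer to the ordinary order of the integers.

We need two lemmas, one for truncating and one for extending radially.

\begin{lemma}\label{minmax}
If $P$ is a poset and $f,g:P\ra X$ preserve order, then so do $\max(f,g)$ and $\min(f,g)$.
\end{lemma}

\begin{proof}
Let $u\preceq v$. Suppose that $f$ and $g$ cross, say $f(u)<g(u)$ and $f(v)>g(v)$. Each changes by at most $1$ from $u$ to $v$, so they must exchange two consecutive values. Then $f(u)\preceq f(v)=g(u)\preceq g(v)=f(u)$, contradicting $f(u)\neq g(u)$. So they do not cross, and on $\{u,v\}$ each of $\max(f,g)$ and $\min(f,g)$ agrees with $f$ or with $g$.
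\end{proof}

\begin{lemma}\label{radial}
Let $t$ be an element of a finite poset $T$, and $A=T\setminus\{t\}$. Define $t_j\in\Sd^jT$ by $t_0=t$ and $t_{j+1}=\{t_j\}$. For every $j$ there is an order-preserving retraction
\[
 r_j:(\Sd^jT)\setminus\{t_j\}\ra\Sd^jA .
\]
\end{lemma}

\begin{proof}
Let $r_0$ be the identity. An element $c\neq t_{j+1}$ of $\Sd^{j+1}T$ is a chain in $\Sd^jT$ that remains non-empty when $t_j$ is deleted. Let $r_{j+1}(c)$ be the image of $c\setminus\{t_j\}$ under $r_j$. This is a non-empty chain in $\Sd^jA$, it grows with $c$, and it equals $c$ if $c\subseteq\Sd^jA$.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{example}]
(a) If $\Ex^n(X)$ were a Kan complex, then by adjunction the identity of $X=\Sd^n\Lambda^2_2$ would extend to a map $\Sd^n\Delta_2\ra X$. The subdivided third side of the triangle would give a path of at most $2^n$ edges from $-2^n$ to $2^n$ in $X$. There is no such path.

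(b) It remains to show that $\Ex^{n+1}(X)\ra\Delta_0$ has the right lifting property for every $\partial\Delta_k\inc\Delta_k$, since it is then a trivial Kan fibration. The poset $T=\Sd\Delta_k$ has a greatest element $t$, and $A=T\setminus\{t\}$ is $\Sd\partial\Delta_k$. By adjunction, we must extend a given order-preserving map $f:\Sd^nA\ra X$ to $\Sd^nT$.

Sending $t$ to $0$ and all of $A$ to $1$ defines an order-preserving map $T\ra V$ that misses $-1$. Its $n$-fold subdivision $h:\Sd^nT\ra X$ therefore satisfies
\[
 h\geq 0,\qquad h(t_n)=0,\qquad h=2^n\ \text{ on }\Sd^nA .
\]
With $r_n$ as in Lemma~\ref{radial}, put $F(t_n)=0$ and
\[
 F(v)=\max\bigl(-h(v),\ \min\bigl(h(v),\,f(r_n(v))\bigr)\bigr)
 \qquad\text{for }v\neq t_n .
\]
On $\Sd^nA$ the retraction is the identity and the truncation has no effect, so $F$ extends $f$. On the complement of $t_n$, $F$ preserves order by Lemma~\ref{minmax}. Finally, let $v$ be comparable to $t_n$. Then $|F(v)|\leq h(v)\leq 1$, so on $\{t_n,v\}$ the function $F$ agrees with one of the order-preserving maps $h$, $-h$, $0$. Thus $F$ preserves order on all of $\Sd^nT$.
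\end{proof}

Thm.~\ref{main} follows, and with Prop.~\ref{model} it gives the theorem of the introduction.

\section{Fibrancy of nerves}
Beke conjectured that the gap between $n$ and $n+1$ is already witnessed by nerves $N\C$ of finitely presentable categories, and even of monoids \cite[Conj.~3.4]{beke}. Our examples are nerves, so Prop.~\ref{example} proves the assertion about categories:

\begin{cor}\label{nerves}
For every $n\geq 0$ there is a poset $\C$ with $2^{n+1}+1$ elements such that $\Ex^{n+1}(N\C)$ is a Kan complex and $\Ex^n(N\C)$ is not.
\end{cor}

The assertion about monoids is not addressed here.

For $n=2$, Thomason~\cite{thom} transferred the model structure of Prop.~\ref{model} to $\Cat$ along the nerve functor. As pointed out in \cite[\S3]{beke}, the transfer then exists for every $n\geq 2$, but it was left open there whether the resulting structures are distinct. By Cor.~\ref{nerves} they are: no two of them have the same fibrant finite posets.

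Finally, one can compare Prop.~\ref{example} with the original construction, which applies a fibrant replacement for $\fib_{n+1}$ to $\Sd^n\Lambda^0_2$. For $n\geq 1$ this simplicial set is isomorphic to $\Sd^n\Lambda^2_2$, so it was fibrant before any cell was attached.

\end{document}
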